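\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\nukc}{\textsf{NU$k$C}}

\title{Robust Covering with Arbitrary Radii\\ and a Constant Number of Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-uniform $k$-center has a constant factor approximation when the number of radii is fixed, and has none when it is unbounded. In that problem every radius comes with its own budget. We show that only the number of budgets matters. Take any collection of balls in a metric space, with arbitrary centers and radii, and give each ball a vector of $m$ costs. For fixed $m$, if some subcollection covers the clients within $m$ given budgets, we find in polynomial time a subcollection that obeys all the budgets \emph{exactly} and covers the clients after dilation by $11$. One budget may be written in binary and the rest in unary, which is best possible unless $\mathrm{P}=\mathrm{NP}$. The non-uniform, colorful, knapsack, lottery and sum-of-radii problems, and their combinations, follow at once. The main tool is a statement about arbitrary set systems: one can compute a short list of fractional covers which, for \emph{every} subset of the ground set, contains a cover whose part inside that subset is essentially optimal in all $m$ costs simultaneously.
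\end{abstract}

\section{Introduction}

An instance of non-uniform $k$-center (\nukc) consists of a metric space and a supply of $k_i$ balls of radius $r_i$, for $i=1,\dots,t$. One places the balls so that they cover the space after the least possible dilation. Chakrabarty, Goyal and Krishnaswamy~\cite{CGK20} (CGK) ruled out a constant factor when $t$ is part of the input, obtained the factor $1+\sqrt5$ for $t=2$, and conjectured a constant factor for each fixed $t$. Chakrabarty and Negahbani~\cite{CN21} obtained the factor $10$ for two radii with outliers. Three radii~\cite{JRSS22} and four radii~\cite{IV22} followed, and Inamdar, Lochet and Panolan~\cite{ILP26} recently proved the conjecture.

The parameter $t$ plays two roles here. It counts the distance scales, and it counts the constraints that must be met exactly. The algorithms of~\cite{CN21,JRSS22,IV22} deal with the radii one at a time, and they use the freedom to move a ball to another center. The two roles separate as soon as the problem is varied a little. A planner may choose from a long catalogue of vehicles, whose range and price depend on both the model and the depot, subject only to limits on money, staff and the number of unserved clients. Then there are three constraints but arbitrarily many radii, and no two balls are interchangeable.

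We study the general problem, which we call \emph{budgeted ball cover}. We are given clients in a metric space, a collection of balls with cost vectors in $\mathbb{N}^m$, and a budget vector $B\in\mathbb{N}^m$. The first coordinate is written in binary and the others in unary. The instance is \emph{feasible} if some set of balls of total cost at most $B$ covers all clients. Nothing relates the cost of a ball to its center or radius. Outliers need no separate treatment: leaving a client out amounts to buying a ball of radius zero around it.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a budgeted ball cover instance of size $N$ with $m$ budgets, runs in time $N^{O(m^2)}$ and does one of the following. It correctly reports that the instance is infeasible, or it returns a set of balls of total cost at most $B$ whose $11$-dilations cover all clients.
\end{theorem}

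Neither the dilation nor the exponent depends on the number of radii, and the dilation does not depend on $m$. The two restrictions in the theorem are necessary. With two binary budgets, or with unboundedly many unary ones, no finite dilation can be achieved in polynomial time unless $\mathrm{P}=\mathrm{NP}$. We do not determine the best dilation, which lies between $3$ and $11$; see Section~\ref{sec:discussion}.

In the next statement a \emph{side constraint} is either a knapsack constraint with unary weights on the chosen balls, or a requirement to cover a given number of clients from a given class. Classes may overlap, and clients need not be covered except as these requirements demand.

\begin{corollary}\label{cor:apps}
For every fixed number of side constraints, the following can be done in polynomial time with all side constraints satisfied exactly.
\begin{enumerate}
\item[(a)] Approximate within $11$ the least dilation at which a given collection of balls has a subcollection satisfying the constraints. This includes \nukc{} with fixed $t$, also with colorful outliers, forbidden sites and site-dependent radii.
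\item[(b)] For a fixed integer $q\ge1$ and integer distances, approximate within $11$ the least $\ell_q$-norm of the radii of at most $k$ balls, when the knapsack weights belong to the centers.
\item[(c)] Given probabilities $(\pi_v)$ such that some distribution over constraint-satisfying subcollections covers each client $v$ with probability at least $\pi_v$, compute such a distribution with dilation $11$.
\end{enumerate}
\end{corollary}

The existence of a constant factor for plain \nukc{} with fixed $t$ is due to~\cite{ILP26}. What is new is Theorem~\ref{thm:main}, which allows unboundedly many radii and arbitrary cost vectors. Its proof is self-contained.

\medskip\noindent
{\bf\em Our Approach.}
Rounding the natural LP through a tree yields a dilated cover that is over budget by $m$ balls. To pay for them, we guess a few balls of a feasible solution whose dilations make the most other balls redundant. This frees a multiple of some vector $\tau$. It also ensures that every remaining ball of the solution either costs at most $\tau$ or is surrounded by a wide ring that can be covered at cost $\tau$.

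This property splits the candidate balls into two kinds. A \emph{soft} ball has a neighborhood that can be covered at cost $O(\tau)$, so a rounding error on it is affordable. The \emph{hard} balls are forced by their cheap rings to intersect in the pattern of a forest, so dynamic programming can choose among them exactly.

The difficulty is that the two kinds interact. Each choice of hard balls leaves a different covering problem for the soft ones, and the dynamic program cannot afford to remember which. We resolve this by fixing the fractional soft cover \emph{before} choosing any hard ball. Complementary slackness and a separation argument give polynomially many fractional covers with the following property: for any choice of hard balls, one of these covers becomes essentially optimal in every coordinate once the soft balls that touch a chosen hard ball are deleted. The deleted cost is additive over the hard balls, which is what the dynamic program needs.

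\medskip\noindent
{\bf\em Related Work.}
For $m=1$, the primal-dual method of Charikar and Panigrahy~\cite{CP04} gives dilation $3$. For a single positive radius, constant factors are known for robust knapsack and multi-knapsack center~\cite{CN18}, colorful $k$-center~\cite{BIPV19,JSS20,AAKZ20}, colorful knapsack supplier~\cite{AVZ22} and lottery versions~\cite{HPST17,AAKZ20}. For the sum of radii there is a $(3+\varepsilon)$-approximation with outliers~\cite{BERW24}. Its colorful version has been treated in time exponential in $k$~\cite{LGXZ25}, and with opening costs in place of the bound $k$~\cite{BCK25}. For \nukc{} with unboundedly many radii, constant dilation is possible if the cumulative budgets may be exceeded by a factor $1+\varepsilon$~\cite{BNZ25,BP26}. We know the result of~\cite{ILP26} only through its description in~\cite{BP26}, so we do not compare methods or constants with it.

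Several ingredients are borrowed. The tree is that of CGK, and the bound on its fractional vertices adapts Adjiashvili, Baggio and Zenklusen~\cite{ABZ17}. Paying for those vertices with balls saved by dilation is the idea of~\cite{AAKZ20,CN21}. Guessing the balls that gain most from dilation, and treating the dense parts by dynamic programming, comes from the single-radius algorithms of~\cite{JSS20,AVZ22}. The closest precursor of our list of covers is in Inamdar and Varadarajan~\cite{IV22}, who eliminate the smallest radius using a greedy clustering that stays good when some of its clusters are deleted.

\section{Detailed Description of the Approach}

Let $(V,d)$ be a finite metric space and $X\subseteq V$ the set of clients. A ball $b$ has a center $z_b\in V$, a radius $r_b\ge0$ and a cost $c(b)\in\mathbb{N}^m$. Different balls may have the same center and radius. We write
\[
\lambda b:=\{v\in X: d(v,z_b)\le\lambda r_b\},\qquad \lambda S:=\bigcup_{b\in S}\lambda b,
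\]
and we also use $b$ for the client set $1b$. Two balls \emph{meet} if they share a client, and are \emph{disjoint} otherwise. Inequalities between vectors are coordinatewise, and $\one$ is the all-ones vector.

A \emph{fractional cover} of $Y\subseteq X$ by a family $\cF$ is a vector $x\in\mathbb{R}^{\cF}_{\ge0}$ with $\sum_{b\ni v}x_b\ge1$ for all $v\in Y$. We put $c(x):=\sum_b x_b\,c(b)$ and $c(S):=\sum_{b\in S}c(b)$.

\begin{definition}[Budgeted ball cover]
An instance consists of $(V,d)$, $X$, a collection $\cB$ of balls, and $B\in\mathbb{N}^m$. It is feasible if some $O\subseteq\cB$ covers $X$ and has $c(O)\le B$. Its size $N$ is its encoding length with $B_2,\dots,B_m$ in unary.
\end{definition}

We discard the balls with $c(b)\not\le B$. Thus $m$, $|X|$, $|\cB|$ and $B_2,\dots,B_m$ are at most $N$, and $B_1\le2^N$. The triangle inequality gives the following.

\begin{fact}\label{fact:chain}
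Let $r_p,r_{p'}\le r_b$. If $p$ meets $b$, then $p\subseteq3b$. If also $p'$ meets $p$, then $p'\subseteq5b$.
\end{fact}

\subsection{Rounding Through Trees, and Where It Stops}

The next lemma combines the arguments of~\cite{CGK20} and~\cite{ABZ17}. We prove it because we need it for vector costs.

\begin{lemma}\label{lem:round}
Given a fractional cover $x$ of $Y$ by $\cF$, one can find in polynomial time $S,E\subseteq\cF$ with $c(S)\le c(x)$, $|E|\le m$ and $Y\subseteq 9(S\cup E)$.
\end{lemma}

\begin{proof}
Let $\cF_0$ be the balls of radius zero. Round the positive radii up to powers of two, let $R_1<\dots<R_h$ be the values that occur, and let $\cF_j$ be the balls whose radius is rounded to $R_j$. Let $\cov_j(v)$ be the total $x$-value of the balls in $\cF_j\cup\dots\cup\cF_h$ that contain $v$, with $\cov_{h+1}:=0$.

We build a forest whose level-$j$ nodes are copies of the points in a set $L_j$. The leaves are $L_0:=Y$. For $j\ge1$, start with all of $L_{j-1}$ unassigned. Repeatedly take an unassigned point $u$ of largest $\cov_j(u)$, put it in $L_j$, and make it the parent of all unassigned points within distance $2R_j$, itself included. Points of $L_j$ are more than $2R_j$ apart. So, for every $j\ge0$, a ball of $\cF_j$ contains at most one point of $L_j$. Attach the ball to that level-$j$ node if there is one, and discard it otherwise.

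Let $v=v_0,v_1,\dots,v_h$ be a path from a leaf to a root, and let $\mu_j$ be the $x$-value attached to its level-$j$ node. For $j<h$, the greedy order gives
\[
\cov_j(v_j)=\mu_j+\cov_{j+1}(v_j)\le\mu_j+\cov_{j+1}(v_{j+1}),
\]
and $\cov_h(v_h)=\mu_h$. Hence $\sum_j\mu_j\ge\cov_0(v)\ge1$. Moreover, every ball $b$ attached to this path has $v\in9b$. This is clear at level $0$. At a level $j\ge1$ it follows from $v_j\in b$ and $d(v,v_j)\le2(R_1+\dots+R_j)\le4R_j<8r_b$.

Consider the polytope of vectors $y\ge0$, indexed by the attached balls, such that $c(y)\le c(x)$ and every leaf-to-root path has $y$-value exactly $1$. It is nonempty: go from the roots downwards, reducing $x$ whenever the value accumulated so far exceeds $1$. Let $y$ be a vertex of it. Call a node \emph{top} if it has positive value and none of its proper ancestors does. Every leaf lies in the subtree of exactly one top node. At each top node pick one ball $b$ with $y_b>0$. Put it in $S$ if $y_b=1$, and in $E$ otherwise. Then $c(S)\le c(y)\le c(x)$ and $Y\subseteq9(S\cup E)$.

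For $b\in E$, let $\delta^b$ be the unit vector of $b$ minus the restriction of $y$ to the subtree of $b$'s node. These vectors are nonzero, have disjoint supports inside the support of $y$, and sum to zero along every leaf-to-root path. If $|E|>m$, some nonzero linear combination $\delta$ of them has $c(\delta)=0$. Then $y\pm\varepsilon\delta$ both lie in the polytope for small $\varepsilon>0$, which is impossible for a vertex.
\end{proof}

The balls of $E$ cannot be avoided by strengthening the LP. As shown in~\cite{CN21}, even a convex combination of feasible solutions can lead to a tree that has no integral solution within the budgets. We will therefore apply Lemma~\ref{lem:round} only to balls for which $E$ can be paid.

\subsection{The New Idea}\label{sec:idea}

A \emph{guess} is a pair $(G,\tau)$ with $G\subseteq\cB$, $|G|\le8m^2$ and $\tau\in\{0,1,2,4,\dots,2^{N+1}\}^m$. There are $N^{O(m^2)}$ guesses.

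\begin{definition}[Residual instance]\label{def:res}
Given a guess, delete the clients in $11G$, and then delete the balls that contain no client. From here on $X$ and $\lambda b$ refer to the remaining clients. A ball is \emph{light} if $c(b)\le\tau$, and \emph{heavy} otherwise. A set of clients is \emph{cheap} if it has a fractional cover by light balls of cost at most $\tau$. The \emph{ring} of $b$ is $9b\setminus b$. Finally, delete every heavy ball whose ring is not cheap.
\end{definition}

Cheapness is tested by a linear program. Subsets of cheap sets are cheap. A ball is called cheap if its client set is, so every light ball is cheap.

\begin{lemma}\label{lem:slack}
If the instance is feasible, then for some guess $(G,\tau)$ the residual instance has a cover $R$ whose heavy balls are pairwise disjoint and which satisfies $c(G)+c(R)+4m\tau\le B$.
\end{lemma}

\begin{definition}[Soft and hard balls]
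A ball $b$ of the residual instance is \emph{soft} if there is a chain $b_0,b_1,\dots,b_\ell=b$ of residual balls, with $\ell\ge0$, in which $b_0$ is cheap, consecutive balls meet, and the radii are non-increasing. Otherwise $b$ is \emph{hard}.
\end{definition}

Softness is tested by a graph search. Hard balls are not cheap, and hence are heavy. The next two lemmas hold for every guess.

\begin{lemma}\label{lem:soft}
If $b$ is soft, then $9b$ is contained in the union of at most three sets, each of which is either cheap or of the form $9q$ for a light ball $q$. These sets can be found in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:hard}
The hard balls have the following properties.
\begin{enumerate}
\item[(a)] If a soft ball $p$ meets a hard ball $b$, then $r_p<r_b$ and $p\subseteq3b$.
\item[(b)] No soft ball meets two disjoint hard balls.
\item[(c)] The hard balls can be arranged, in polynomial time, as the nodes of a rooted forest in which two distinct balls meet exactly when one is an ancestor of the other.
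\end{enumerate}
\end{lemma}

The last ingredient connects the two kinds of balls, and uses no metric. For a fractional cover $x$ and a set $Z$ of clients, let
\[
c(x\mid Z):=\sum_{p\subseteq Z}x_p\,c(p)
\]
be the cost of the part of $x$ that lies entirely inside $Z$.

\begin{theorem}[Universal fractional covers]\label{thm:univ}
Let $\cS$ be a family of at most $N$ sets whose union $X_0$ has at most $N$ elements. Let each set have a cost $c(p)\in\mathbb{N}^m$ with $c(p)\le B$, where $m,B_2,\dots,B_m\le N$ and $B_1\le2^N$. In time $N^{O(m^2)}$ one can compute a list $\cL$ of fractional covers $x\in[0,1]^{\cS}$ of $X_0$ with the following property. For every $Z\subseteq X_0$ and every $Q\subseteq\cS$ that covers $Z$ and has $c(Q)\le B$, some $x\in\cL$ satisfies
\[
c(x\mid Z)\le c(Q)+\tfrac12\one .
\]
\end{theorem}

We will take $Z$ to be the set of clients that the hard balls of $R$ leave uncovered. A soft ball that sticks out of $Z$ is not counted in $c(x\mid Z)$. It is also not needed, because by Lemma~\ref{lem:hard}(a) a dilated hard ball contains it. The error $\frac12$ disappears at the end because all costs are integers.

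\subsection{Discussion}\label{sec:discussion}

The following reductions show which features of Theorem~\ref{thm:main} are unavoidable.

\emph{The budgets.} Given items of sizes $a_1,\dots,a_n$ and $m$ bins, create one client per item. Give client $j$ one ball of radius zero for each bin $i$, of cost $a_j$ in coordinate $i$ and zero elsewhere. Let the budgets be the bin capacities. Dilation has no effect on this instance, and it is feasible exactly when the items can be packed. With two binary budgets this is \textsc{Partition}. With unary budgets it is unary bin packing. That problem is NP-hard, is $\mathrm{W}[1]$-hard in $m$, and has no $f(m)N^{o(m/\log m)}$ time algorithm under the exponential time hypothesis~\cite{JKMS13}. So the exponent has to grow with $m$, whatever dilation is allowed.

\emph{The dilation.} The case of unit costs and one radius is $k$-supplier, where any dilation below $3$ is NP-hard~\cite{HS86}. We fall short of this bound. Our $11$ is the $9$ of Lemma~\ref{lem:round}, plus $2$ to absorb the balls that reach into a ring. Several special cases mentioned in the introduction have smaller constants, and Theorem~\ref{thm:main} does not improve them. We leave open whether dilation $3$ is achievable for every fixed $m$, and whether the exponent can be made $O(m)$.

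\section{Universal Fractional Covers: Proof of Theorem~\ref{thm:univ}}

We begin with a single cost function. For a price vector $w\in\mathbb{Q}^m_{\ge0}$, let $x^w$ be a fractional cover of $X_0$ by $\cS$ that minimizes $w\cdot c(x)$. Lowering entries larger than $1$ to $1$ preserves feasibility and optimality, so we take $x^w\in[0,1]^{\cS}$.

\begin{lemma}\label{lem:cs}
If $Q\subseteq\cS$ covers $Z\subseteq X_0$, then $w\cdot c(x^w\mid Z)\le w\cdot c(Q)$.
\end{lemma}

\begin{proof}
Let $y\ge0$ be an optimal dual solution, and write $y(p)=\sum_{v\in p}y_v$. Then $y(p)\le w\cdot c(p)$ for all $p\in\cS$. By complementary slackness, equality holds when $x^w_p>0$, and $\sum_{p\ni v}x^w_p=1$ when $y_v>0$. Therefore
\[
w\cdot c(x^w\mid Z)=\sum_{p\subseteq Z}x^w_p\,y(p)\le\sum_{v\in Z}y_v\sum_{p\ni v}x^w_p=y(Z)\le\sum_{p\in Q}y(p)\le w\cdot c(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
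Put $\eta:=1/(4mN^2)$ and $K:=\lceil\log_2(4mN2^N)\rceil$. Let $W$ consist of the price vectors $w$ such that $w_1\in\{0,1,2^{-1},\dots,2^{-K}\}$ and $w_2,\dots,w_m$ are multiples of $\eta$ in $[0,2]$. The list $\cL$ consists of all convex combinations of $m+1$ of the vectors $x^w$, $w\in W$, with coefficients that are multiples of $\eta$. Repetitions are allowed. Since $|W|=N^{O(m)}$, the list can be computed in time $N^{O(m^2)}$.

Fix $Z$ and $Q$, and set $\Delta^w:=c(x^w\mid Z)-c(Q)$. Both terms of this difference have first coordinate in $[0,N2^N]$ and other coordinates in $[0,N^2]$. Lemma~\ref{lem:cs} says that $w\cdot\Delta^w\le0$.

We claim that some convex combination of the vectors $\Delta^w$, $w\in W$, is at most $\frac14\one$. Suppose not. Then their convex hull can be strictly separated from the set $\{\Delta:\Delta\le\frac14\one\}$. This gives a nonzero $u\ge0$ with
\begin{equation}\label{eq:sep}
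u\cdot\Delta^w>\tfrac14\|u\|_1\qquad\text{for all }w\in W.
\end{equation}
Scale $u$ so that its largest entry is $1$. If $u_1>0$, scale it again, by a factor in $[1,2)$, so that $u_1$ becomes a power of two. Now $u_1\le1$, all entries are below $2$, and $\|u\|_1\ge1$.

Define $w\in W$ as follows. Let $w_1=u_1$ if $u_1\ge2^{-K}$, and $w_1=0$ otherwise. For $i\ge2$, round $u_i$ down to a multiple of $\eta$. Then
\[
u\cdot\Delta^w\le(u-w)\cdot\Delta^w\le2^{-K}N2^N+(m-1)\eta N^2\le\tfrac14 .
\]
This contradicts~\eqref{eq:sep} and proves the claim.

By Carath\'eodory's theorem, there are $w^0,\dots,w^m\in W$ and convex coefficients $\lambda_0,\dots,\lambda_m$ with $\sum_j\lambda_j\Delta^{w^j}\le\frac14\one$. Number them so that $\Delta^{w^0}$ has the smallest first coordinate. Round $\lambda_1,\dots,\lambda_m$ down to multiples of $\eta$, and add the removed weight, which is at most $m\eta$, to $\lambda_0$. As $1/\eta$ is an integer, $\lambda_0$ also becomes a multiple of $\eta$. The first coordinate of the combination does not increase, and every other coordinate increases by at most $m\eta N^2=\frac14$. Since $c(x\mid Z)$ is linear in $x$, the cover $x=\sum_j\lambda_jx^{w^j}\in\cL$ is as required.
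\end{proof}

\section{Slack, Soft Balls and Hard Balls}

This section proves the three lemmas of Section~\ref{sec:idea}.

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Let $O$ be a cover with $c(O)\le B$. Start with $R:=O$ and $G:=\emptyset$. For $b\in R$, define with respect to the current $R$
\[
A(b):=\{p\in R\setminus\{b\}:\ r_p\le r_b\text{ and }d(z_p,z_b)\le10r_b\}.
\]
Every ball of $A(b)$ is contained in $11b$. For each coordinate $i$ in turn, perform the following round $8m$ times, stopping if $R$ becomes empty. Choose $b\in R$ that maximizes $c_i(A(b))$, delete $A(b)$ from $R$, and move $b$ from $R$ to $G$. At the end $|G|\le8m^2$, and $R$ covers all clients outside $11G$.

For the final $R$, let $\sigma_i:=\max_{b\in R}c_i(A(b))$, with $\sigma_i:=0$ if $R$ is empty. The sets $A(b)$ only shrink during the process. So each of the $8m$ rounds for coordinate $i$ deleted balls whose total $i$-th cost is at least $\sigma_i$. No ball is deleted twice, and hence
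\[
c(G)+c(R)+8m\sigma\le B.
\]
Obtain $\tau$ by rounding each nonzero $\sigma_i$ up to a power of two. Then $\sigma\le\tau\le2\sigma$, so $(G,\tau)$ is a guess and $c(G)+c(R)+4m\tau\le B$.

Pass to the clients outside $11G$, and drop from $R$ the balls that contain none of them. For every $b\in R$ we have $c(A(b))\le\tau$, so all balls of $A(b)$ are light. Let $b\in R$ be heavy, and let $p\in R\setminus\{b\}$ contain a client of $9b$. Then $d(z_p,z_b)\le r_p+9r_b$. If $r_p\ge r_b$, this would put $b$ in $A(p)$ and make $b$ light. Hence $r_p<r_b$ and $p\in A(b)$.

Two things follow. First, $b$ meets no other heavy ball of $R$. Second, since $R$ covers the ring of $b$, so does $A(b)$, and this ring is cheap. Thus no ball of $R$ is deleted in the last step of Definition~\ref{def:res}.
\end{proof}

The other two lemmas rest on one observation.

\begin{fact}\label{fact:ring}
In the residual instance, let $b$ be heavy and let $p\subseteq9b$ be a ball that is not cheap. Then $p$ meets $b$.
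\end{fact}

\noindent Indeed, otherwise $p$ would be a subset of the ring of $b$, which is cheap.

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
If $b$ is light, take the single set $9b$. Otherwise take the ring of $b$ as the first set. It remains to cover $b$ itself with two sets.

Let $b_0,\dots,b_\ell=b$ be a shortest chain showing that $b$ is soft. By minimality $b_1,\dots,b_\ell$ are not cheap, so they are heavy. Suppose some $b_i$ with $i\le\ell-2$ is heavy. Fact~\ref{fact:chain} gives $b_{i+2}\subseteq5b_i$, so $b_{i+2}$ meets $b_i$ by Fact~\ref{fact:ring}. Then $b_{i+1}$ could be omitted, a contradiction. This leaves two cases.
\begin{itemize}
\item If $b_0$ is heavy, then $\ell\le1$ and $b\subseteq3b_0$. So $b$ is covered by $b_0$ and its ring, both of which are cheap.
\item If $b_0$ is light, then $\ell\le2$ and $b\subseteq5b_0\subseteq9b_0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
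(a) If $r_p\ge r_b$, a chain ending in $p$ could be extended to $b$, and $b$ would be soft. So $r_p<r_b$, and Fact~\ref{fact:chain} gives $p\subseteq3b$.

(b) Let a soft ball $p$ meet hard balls $b$ and $b'$, where $r_{b'}\le r_b$. By (a) and Fact~\ref{fact:chain}, $b'\subseteq5b$. Then $b'$ meets $b$ by Fact~\ref{fact:ring}.

(c) Let $C$ be a set of hard balls whose intersection graph is connected, and let $b$ be a ball of largest radius in $C$. If $p\in C$ meets $b$ and $p'\in C$ meets $p$, then $p'\subseteq5b$, so $p'$ meets $b$ by Fact~\ref{fact:ring}. By connectivity, $b$ meets every ball of $C$. Make $b$ the root of a tree, and build its subtrees recursively from the connected components of $C\setminus\{b\}$.

Apply this to each component of the family of all hard balls. Every ball meets all its descendants. Two balls neither of which is an ancestor of the other were placed in different components at some stage, so they are disjoint.
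\end{proof}

\section{The Main Algorithm: Proof of Theorem~\ref{thm:main}}

The algorithm tries every guess $(G,\tau)$. For each one it forms the residual instance and sets $B':=B-c(G)-4m\tau$. Let $X_0$ be the union of the soft balls. The algorithm applies Theorem~\ref{thm:univ} to the soft balls, and tries every $x\in\cL$.

For a set $H$ of hard balls put $Z_H:=X_0\setminus1H$. Call $H$ \emph{$\varepsilon$-good for $x$} if its balls are pairwise disjoint, it covers $X\setminus X_0$, and
\[
c(H)+c(x\mid Z_H)\le B'+\varepsilon\one .
\]
We use the following two lemmas.

\begin{lemma}\label{lem:dp}
For a given guess and $x\in\cL$, a search in time $N^{O(m)}$ either returns a $\frac34$-good set or correctly reports that there is no $\frac12$-good set.
\end{lemma}

\begin{lemma}\label{lem:finish}
From a $\frac34$-good set one can compute, in polynomial time, a set of balls of cost at most $B$ whose $11$-dilations cover all the original clients.
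\end{lemma}

Before proving them, we finish the proof of the theorem. If some search returns a set, the algorithm outputs the balls given by Lemma~\ref{lem:finish}. Otherwise it reports infeasibility. There are $N^{O(m^2)}$ guesses and $N^{O(m^2)}$ covers per guess, so the running time is as claimed.

Suppose the instance is feasible. Take the guess and the cover $R$ from Lemma~\ref{lem:slack}. Let $H$ be the hard balls of $R$ and $Q$ its soft balls. The balls of $H$ are heavy, hence pairwise disjoint. They cover $X\setminus X_0$, because no soft ball contains any of these clients. The set $Q$ covers $Z_H$ and has $c(Q)\le B$. By Theorem~\ref{thm:univ}, some $x\in\cL$ satisfies
\[
c(H)+c(x\mid Z_H)\le c(H)+c(Q)+\tfrac12\one\le B'+\tfrac12\one .
\]
So $H$ is $\frac12$-good for this $x$, and the corresponding search returns a set. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
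For a hard ball $b$ define its net cost
\[
a(b):=c(b)-\sum_{p\text{ soft},\ p\text{ meets }b}x_p\,c(p).
\]
A soft ball lies inside $Z_H$ exactly when it meets no ball of $H$. If the balls of $H$ are pairwise disjoint, then by Lemma~\ref{lem:hard}(b) a soft ball meets at most one of them. Hence
\begin{equation}\label{eq:additive}
c(H)+c(x\mid Z_H)=c(x)+\sum_{b\in H}a(b).
\end{equation}
Obtain $\tilde a(b)$ from $a(b)$ by rounding coordinates $2,\dots,m$ up to multiples of $1/(4N)$. The first coordinate is left as it is. We search for a pairwise disjoint $H$ with
\begin{equation}\label{eq:target}
\sum_{b\in H}|b\setminus X_0|=|X\setminus X_0|\qquad\text{and}\qquad c(x)+\sum_{b\in H}\tilde a(b)\le B'+\tfrac34\one .
\end{equation}
For disjoint balls, the first condition says that $H$ covers $X\setminus X_0$. By~\eqref{eq:additive}, every solution of~\eqref{eq:target} is $\frac34$-good. Since $|H|\le N$, every $\frac12$-good set solves~\eqref{eq:target}.

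By Lemma~\ref{lem:hard}(c), the pairwise disjoint sets are exactly the antichains of a rooted forest. The \emph{signature} of an antichain consists of the sum of $|b\setminus X_0|$ and the sums of $\tilde a_2(b),\dots,\tilde a_m(b)$ over its balls. As $|\tilde a_i(b)|\le N^2$ for $i\ge2$, there are $N^{O(m)}$ signatures. For each subtree and each signature, we store an antichain with that signature which minimizes the sum of $\tilde a_1(b)$. An antichain in a subtree is either its root alone or a union of antichains, possibly empty, from the subtrees of the children. So the tables can be computed from the leaves upwards, merging one child at a time. After merging the tables of all the roots, we test every entry against~\eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Let $H$ be $\frac34$-good for $x$, and let $Y:=X\setminus3H$. Then $Y\subseteq X_0$. By Lemma~\ref{lem:hard}(a), a soft ball that contains a client of $Y$ meets no ball of $H$. So the restriction of $x$ to the soft balls inside $Z_H$ is a fractional cover of $Y$, of cost $c(x\mid Z_H)$. Lemma~\ref{lem:round} turns it into sets $S$ and $E$ of soft balls with
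\[
c(S)\le c(x\mid Z_H),\qquad|E|\le m,\qquad Y\subseteq9(S\cup E).
\]

We do not buy $E$. Instead, Lemma~\ref{lem:soft} covers $9E$ by at most $3m$ sets, each of them cheap or the $9$-dilation of a light ball. Let $T$ be these light balls, and let $Y'$ be the union of the cheap sets. Adding up the fractional covers of the cheap sets gives a fractional cover $x'$ of $Y'$ by light balls, with $c(T)+c(x')\le3m\tau$. Apply Lemma~\ref{lem:round} to $x'$, obtaining $S'$ and $E'$. The balls of $E'$ are light, so $c(E')\le m\tau$.

The output is $G\cup H\cup S\cup T\cup S'\cup E'$. The original clients are covered by $11G$, $3H$ and $9(S\cup T\cup S'\cup E')$. The total cost is at most
\[
c(G)+c(H)+c(x\mid Z_H)+4m\tau\ \le\ c(G)+B'+\tfrac34\one+4m\tau\ =\ B+\tfrac34\one .
\]
The cost and $B$ are integer vectors, so the cost is at most $B$.
\end{proof}

\section{Consequences: Proof of Corollary~\ref{cor:apps}}

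Each knapsack constraint becomes one unary coordinate. A requirement to cover $n_j$ clients of a class $X_j$ becomes a unary coordinate with budget $|X_j|-n_j$. Every client receives an \emph{outlier ball} of radius zero, which costs $1$ in the coordinate of each class containing the client and $0$ elsewhere. A dilated outlier ball still contains only its own client. Removing the outlier balls from the output of Theorem~\ref{thm:main} therefore leaves balls whose dilations satisfy all side constraints. The binary coordinate is still free.

\medskip\noindent
(a) The optimal dilation $\rho^*$ is $0$ or one of the polynomially many ratios $d(v,z_b)/r_b$. For each candidate $\rho$, multiply all radii by $\rho$ and run Theorem~\ref{thm:main}. The run for $\rho^*$ returns a solution, so the smallest successful candidate yields dilation at most $11\rho^*$. For \nukc, create one ball for each type and each site allowed for that type. Use one knapsack constraint per type to count its balls.

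\medskip\noindent
(b) For each possible center $z$ and each client $v$, create a ball of radius $d(z,v)$ around $z$. It has first cost $d(z,v)^q$, the knapsack weights of $z$, and cost $1$ in a further coordinate with budget $k$. Let $\mathrm{OPT}$ be the least possible sum of $q$-th powers. The algorithm returns a solution whenever $B_1\ge\mathrm{OPT}$, so binary search finds a solution with first cost at most $\mathrm{OPT}$. Dilating it multiplies the $\ell_q$-norm by $11$. Among chosen balls with a common center we keep only the largest.

\medskip\noindent
(c) Call a set $S$ of the given balls \emph{valid} if it satisfies the knapsack constraints and $11S$ satisfies the class requirements. Given rational weights $y\in\mathbb{Q}^X_{\ge0}$, let the outlier ball of $v$ have first cost $y_v$, and let all other balls have first cost $0$. By averaging over the assumed distribution, the instance with $B_1=\sum_vy_v(1-\pi_v)$ is feasible. After clearing denominators, Theorem~\ref{thm:main} gives a valid $S$ with $y(11S)\ge y\cdot\pi$. This is a separation oracle for the following system in the variables $(y,\mu)$, and it shows that the system is empty:
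\[
y\ge0,\qquad y\cdot\pi\ge\mu+1,\qquad y(11S)\le\mu\quad\text{for all valid }S.
\]
The ellipsoid method~\cite{GLS88} produces polynomially many valid sets whose constraints already make the system empty. By Farkas' lemma, some convex combination of the indicator vectors of the corresponding sets $11S$ is at least $\pi$. A linear program of polynomial size finds it. \qed

\begin{thebibliography}{BERW24}\small
\bibitem[AAKZ20]{AAKZ20} G.~Anegg, H.~Angelidakis, A.~Kurpisz, R.~Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020. arXiv:2007.03946.
\bibitem[ABZ17]{ABZ17} D.~Adjiashvili, A.~Baggio, R.~Zenklusen. Firefighting on trees beyond integrality gaps. SODA 2017.
\bibitem[AVZ22]{AVZ22} G.~Anegg, L.~Vargas Koch, R.~Zenklusen. Techniques for generalized colorful $k$-center problems. ESA 2022. arXiv:2207.02609.
\bibitem[BCK25]{BCK25} T.~Bajpai, C.~Chekuri, P.~Kulkarni. Covering a few submodular constraints and applications. arXiv:2507.09879.
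\bibitem[BERW24]{BERW24} M.~Buchem, K.~Ettmayr, H.~K.~K.~Rosado, A.~Wiese. A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds. SODA 2024. arXiv:2311.06111.
\bibitem[BIPV19]{BIPV19} S.~Bandyapadhyay, T.~Inamdar, S.~Pai, K.~Varadarajan. A constant approximation for colorful $k$-center. ESA 2019. arXiv:1907.08906.
\bibitem[BNZ25]{BNZ25} J.~Blauth, C.~N\"obel, R.~Zenklusen. Toward optimal approximations for resource-minimization for fire containment on trees and non-uniform $k$-center. arXiv:2512.17049.
\bibitem[BP26]{BP26} J.~Blauth, S.~Pr\"u{\ss}ner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100.
\bibitem[CGK20]{CGK20} D.~Chakrabarty, P.~Goyal, R.~Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Trans.\ Algorithms} 16(4), 2020.
\bibitem[CN18]{CN18} D.~Chakrabarty, M.~Negahbani. Generalized center problems with outliers. ICALP 2018. arXiv:1805.02217.
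\bibitem[CN21]{CN21} D.~Chakrabarty, M.~Negahbani. Robust $k$-center with two types of radii. IPCO 2021. arXiv:2102.11435.
\bibitem[CP04]{CP04} M.~Charikar, R.~Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J.\ Comput.\ Syst.\ Sci.} 68(2), 2004.
\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[HPST17]{HPST17} D.~G.~Harris, T.~Pensyl, A.~Srinivasan, K.~Trinh. A lottery model for center-type problems with outliers. APPROX 2017. arXiv:1710.00287.
\bibitem[HS86]{HS86} D.~S.~Hochbaum, D.~B.~Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J.\ ACM} 33(3), 1986.
\bibitem[ILP26]{ILP26} Inamdar, Lochet, Panolan. Constant-factor approximation for non-uniform $k$-center with a fixed number of radii, 2026; result as reported in~\cite{BP26}.
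\bibitem[IV22]{IV22} T.~Inamdar, K.~Varadarajan. Non-uniform $k$-center and greedy clustering. SWAT 2022. arXiv:2111.06362.
\bibitem[JKMS13]{JKMS13} K.~Jansen, S.~Kratsch, D.~Marx, I.~Schlotter. Bin packing with fixed number of bins revisited. \emph{J.\ Comput.\ Syst.\ Sci.} 79(1), 2013.
\bibitem[JRSS22]{JRSS22} X.~Jia, L.~Rohwedder, K.~Sheth, O.~Svensson. Towards non-uniform $k$-center with constant types of radii. SOSA 2022. arXiv:2110.02688.
\bibitem[JSS20]{JSS20} X.~Jia, K.~Sheth, O.~Svensson. Fair colorful $k$-center clustering. IPCO 2020. arXiv:2007.04059.
\bibitem[LGXZ25]{LGXZ25} S.~Liu, G.~Gutin, Y.~Xu, Y.~Zhang. FPT constant approximation algorithms for colorful sum of radii. arXiv:2506.13191.
\end{thebibliography}
\end{document}
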